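\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\title{A short proof of the Aker--Can theorem on the Hecke ring of $(S_{2n},B_n)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The theorem of Aker and Can on generators of the integral Hecke ring of $(S_{2n},B_n)$ is given a
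short proof. The argument stays at a fixed $n$, uses no structure constants, and quotes only the
fundamental theorem on symmetric polynomials. Matsumoto's conjecture and the free generation of the
universal Hecke ring are recovered as corollaries.
\end{abstract}

\section{\textbf{Introduction.}}

Let $K$ be a subgroup of a finite group $G$. The {\em Hecke ring} of $(G,K)$ is the $\Z$-span in
$\Q[G]$ of the elements
$$
\frac{1}{|K|}\sum_{g\in C} g, \qquad C\in K\backslash G/K .
$$
Equivalently, it is the convolution ring of integer valued $K$-biinvariant functions on $G$, with
$K$ given total mass one. For the pair $(S_n\times S_n,S_n)$ it is isomorphic to the center of
$\Z[S_n]$.

This note concerns the Hecke ring $\mc{H}_n$ of $(S_{2n},B_n)$, where the hyperoctahedral group
$B_n$ is the stabilizer of the perfect matching $\DD=\{\{1,2\},\dots,\{2n-1,2n\}\}$. For
$w\in S_{2n}$, the edges of $\DD$ and of $w\DD$ together form a disjoint union of cycles. Let $c(w)$
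be the number of these cycles. The main theorem of Aker and Can \cite{AC} says that the elements
\begin{equation}\label{E:H}
H_i:=\frac{1}{|B_n|}\sum_{c(w)=i} w,\qquad i=1,\dots,n,
\end{equation}
generate $\mc{H}_n$ as a ring. We give a direct proof, over $\Z$ and for every $n$.

The model for this theorem is that of Farahat and Higman \cite{FH} on the center of $\Z[S_n]$, and
the proof in \cite{AC} is a reduction to their work. It first shows that the structure constants of
$\mc{H}_n$ are polynomials in $n$. This step was later repaired by Can and \"Ozden \cite{CO}, and
proved in another way by Tout \cite{Tout}. The polynomials define a universal ring $\mc{H}$. A family
of its top structure constants is then computed and found to agree with that of Farahat and Higman,
whose proof of generation completes the argument. Ben Dali's related integrality theorem \cite{BD}
also passes through the graded Farahat--Higman ring.

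For the center of $\Z[S_n]$ there is a second classical approach. Jucys \cite{Jucys} recognized the
generators as the elementary symmetric polynomials in the Jucys--Murphy elements. Murphy
\cite[Theorem 1.9]{Murphy} showed that the monomial symmetric polynomials in these elements are
unitriangular with respect to the class sums; see also the account of Ryba
\cite[Proposition 3.11]{Ryba}. The plan of our proof is taken from this approach.

For $(S_{2n},B_n)$, the analog of Jucys' identity is due to Zinn-Justin \cite{ZJ} and Matsumoto
\cite[Proposition 3.1]{Mat}. The closest earlier work on the other half is \cite[Sections 5 and
6]{Mat}. There, by a detailed analysis of matchings, Matsumoto determines all top degree coefficients
of the monomial symmetric polynomials in the odd Jucys--Murphy elements, as sums of products of
refined Catalan numbers. A unitriangularity can be read off from his formula. This gives another
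route to the theorem, although \cite{Mat} leaves generation as a conjecture.

Our point is that none of these enumerations is needed. We order matchings by a single statistic,
the number of edges of $\DD$ that they omit. For this order the leading terms of a monomial symmetric
polynomial are products of disjoint cyclic permutations, and these spell out the matchings of one
coset type, each exactly once. The statistic itself is not new. It is the magnitude of \cite{AC}, and
Srinivasan \cite[Section 3]{Sri} uses it to make the action of class sums of $S_{2n}$ on matchings
triangular. His diagonal entries are powers of $2$, whereas the integral theorem needs them to be $1$.

Matsumoto's conjecture follows at once. So does, after a brief count, the theorem of \cite{AC} that
$\mc{H}$ is a polynomial ring, which is now a consequence of the argument instead of an input to it.
The explicit top structure constants of \cite{AC}, and the isomorphism of graded rings obtained from
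them, are neither used nor reproved.

Section \ref{S:notation} fixes notation. Section \ref{S:results} states two expansions and deduces
the theorem from them. Both are proved in Section \ref{S:proofs}. Section \ref{S:further}, which the
main theorem does not need, contains an example and treats the universal ring.

\section{\textbf{Notation and Preliminaries.}}\label{S:notation}

Fix $n\geq 1$ and write $[n]=\{1,\dots,n\}$. In a product of permutations the rightmost factor acts
first.

\subsection{Partitions and symmetric polynomials.}

A partition $\mu$ with sum $|\mu|$ and with $\ell(\mu)$ positive parts has {\em weight}
$\wt(\mu):=|\mu|+\ell(\mu)$. Let $m_\mu\in\Z[x_1,\dots,x_n]$ be the sum of the distinct monomials
whose nonzero exponents are the parts of $\mu$, and let $e_r:=m_{(1^r)}$. The fundamental theorem on
symmetric polynomials \cite[I.2]{Mac} says that the ring $\Lambda_n$ of symmetric polynomials in
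$\Z[x_1,\dots,x_n]$ equals $\Z[e_1,\dots,e_n]$.

The {\em odd Jucys--Murphy elements} are the sums of transpositions
$$
X_k:=\sum_{j=1}^{2k-2}(j\ \ 2k-1)\in\Z[S_{2n}],\qquad k=1,\dots,n;
$$
in particular $X_1=0$. They commute, because $X_k$ commutes with every permutation of $[2k-2]$.
Thus $F(X):=F(X_1,\dots,X_n)$ is defined for $F\in\Lambda_n$.

\subsection{Matchings and their loops.}

A {\em matching} is a partition of $[2n]$ into two-element sets, its {\em edges}. The edges
$D_k:=\{2k-1,2k\}$ of $\DD$ are the {\em couples}, and $j'$ denotes the other member of the couple
containing $j$.

The couples and the edges of a matching $M$ form disjoint alternating cycles, which we call the
{\em loops} of $M$. Their number is $c(M)$. A loop containing $r+1$ couples has {\em rank} $r$, so a
loop of rank $0$ is a couple that belongs to $M$. The positive ranks form a partition $\mu$, the
{\em type} of $M$. (The type of $w\DD$ is called the stable coset type of $w$ in \cite{AC}.) The
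{\em weight} of $M$ is the number of couples that are not edges of $M$. It equals $\wt(\mu)$.

The largest vertex of a loop is even, say $2k$. Start there, leave along the edge of $M$, and go once
around. The vertices appear in the order
\begin{equation}\label{E:loop}
2k,\ \ j_1,\ j_1',\ \ j_2,\ j_2',\ \ \dots,\ \ j_r,\ j_r',\ \ 2k-1 ,
\end{equation}
where $r$ is the rank. We call $k$ the {\em top} of the loop and $(j_1,\dots,j_r)$ its {\em word}.
The letters of the word lie in $[2k-2]$. A matching is determined by the tops and words of its loops
of positive rank.

\begin{Lemma}[{cf. \cite[VII.2]{Mac}}]\label{L:orbits}
Two matchings lie in the same $B_n$-orbit if and only if they have the same type.
\end{Lemma}

\begin{proof}
An element $b\in B_n$ carries the loops of $M$ to those of $bM$. Conversely, if $M$ and $N$ have the
same type, pair each loop of $M$ bijectively with a loop of $N$ of the same rank, and map the list
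(\ref{E:loop}) of the first onto that of the second, in order. The resulting permutation preserves
$\DD$ and takes $M$ to $N$.
\end{proof}

\subsection{The Hecke ring.}

Let $\eps:=|B_n|^{-1}\sum_{b\in B_n}b$ be the identity element of $\mc{H}_n$. We identify the matching
$w\DD$ with $w\eps\in\Q[S_{2n}]$. Distinct matchings are then linearly independent, $S_{2n}$ acts on
them by left multiplication, and $\DD=\eps$. Double cosets correspond to $B_n$-orbits of matchings.
By Lemma \ref{L:orbits}, the defining $\Z$-basis of $\mc{H}_n$ and the elements (\ref{E:H}) become
$$
K_\mu:=\sum_{M\text{ of type }\mu}M\quad(\wt(\mu)\leq n),
\qquad\qquad H_i=\sum_{c(M)=i}M .
$$
Note that $H_n=K_\emptyset=\eps$. We put $H_0:=0$.

\begin{Remark}
The factor $|B_n|^{-1}$ is left implicit in \cite{AC}, but it is the normalization in force in the
formulas given there for $H_i$ in terms of Jucys--Murphy elements and for $K_{(1)}^2$. It cannot be
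omitted. Without it every product would be divisible by $|B_n|$, and for $n\geq4$, when there are more
than $n$ double cosets, no $n$ elements could generate.
\end{Remark}

\section{\textbf{Main Results.}}\label{S:results}

We need two expansions. The first is known, and we include its proof for completeness.

\begin{Proposition}[Zinn-Justin, Matsumoto]\label{P:elementary}
For $0\leq r\leq n$, we have $e_r(X)\,\eps=H_{n-r}$.
\end{Proposition}

\begin{Proposition}\label{P:monomial}
If $\wt(\mu)\leq n$, then
$$
m_\mu(X)\,\eps=K_\mu+\bigl(\text{a sum of matchings of weight less than }\wt(\mu)\bigr).
$$
\end{Proposition}

\begin{Theorem}[Aker--Can]\label{T:main}
The elements $H_1,\dots,H_n$ generate the ring $\mc{H}_n$.
\end{Theorem}

\begin{proof}
Let $A\subseteq\mc{H}_n$ be the subring they generate. It contains $\eps=H_n$. For $a\in A$,
Proposition \ref{P:elementary} gives
$$
e_r(X)\,a=e_r(X)\,\eps\,a=H_{n-r}\,a\in A .
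$$
Since $\Lambda_n=\Z[e_1,\dots,e_n]$, it follows that $F(X)\eps\in A$ for all $F\in\Lambda_n$. In
particular $m_\mu(X)\eps-K_\mu$ lies in $\mc{H}_n$. By Proposition \ref{P:monomial}, it is therefore
an integral combination of the $K_\nu$ with $\wt(\nu)<\wt(\mu)$. By induction on the weight, every
$K_\mu$ lies in $A$.
\end{proof}

\begin{Corollary}[Matsumoto's conjecture]\label{C:Matsumoto}
The map $F\mapsto F(X)\eps$ is a ring homomorphism from $\Lambda_n$ onto $\mc{H}_n$. The images of
the $m_\mu$ with $\wt(\mu)\leq n$ form a $\Z$-basis of $\mc{H}_n$.
\end{Corollary}

\begin{proof}
We have just seen that the map takes values in $\mc{H}_n$, and that these images are unitriangular
with respect to the $K_\mu$. Since $\eps$ is the identity of $\mc{H}_n$, we have
$F(X)\eps\cdot G(X)\eps=F(X)G(X)\eps$.
\end{proof}

\section{\textbf{Proofs.}}\label{S:proofs}

\begin{proof}[Proof of Proposition \ref{P:elementary}]
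With $z$ an indeterminate, the claim is that
$$
(z+X_n)\cdots(z+X_1)\,\DD=\sum_M z^{c(M)}M .
$$
This is clear for $n=1$. For $n>1$, by induction, the left side equals
$$
(z+X_n)\sum_N z^{c(N)}\bigl(N\cup\{D_n\}\bigr),
$$
where $N$ runs over the matchings of $[2n-2]$. The summand $z$ accounts for the matchings $M$ that
contain $D_n$, since $D_n$ is one more loop. For $j\in[2n-2]$, the transposition $(j\ \ 2n-1)$ maps
the matchings containing $D_n$ bijectively onto those containing $\{j,2n\}$. It replaces the edge
$\{i,j\}$ in a loop of $N$ by the path $i,\,2n-1,\,2n,\,j$, so the resulting matching has $c(N)$
loops. Hence $X_n$ accounts for all the other $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:monomial}]
Write each monomial of $m_\mu(X)$ with its indices in increasing order, and expand it into products
of transpositions. To choose a term is to choose a set of $\ell(\mu)$ indices $k$ and, for each of
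them, a word $(j_1,\dots,j_r)$ with letters in $[2k-2]$, so that the lengths of the words are the
parts of $\mu$ in some order. The term is the product $\sigma$, over the chosen $k$, of the
permutations
\begin{equation}\label{E:star}
(j_r\ \ 2k-1)\cdots(j_2\ \ 2k-1)(j_1\ \ 2k-1),
\end{equation}
and it contributes the matching $\sigma\DD$ to $m_\mu(X)\eps$.

List the $\ell(\mu)$ numbers $2k-1$ and the $|\mu|$ letters, with repetitions. The list has
$\wt(\mu)$ entries, and $\sigma$ fixes every couple that contains none of them. So $\sigma\DD$ has
weight less than $\wt(\mu)$, unless the entries lie in $\wt(\mu)$ different couples. In the latter
case call the term {\em proper}.

In a proper term, the permutations (\ref{E:star}) are the disjoint cycles
$(2k-1\ \ j_1\ \cdots\ j_r)$, and $\sigma$ fixes $j'$ for each entry $j$. Hence $\sigma$ sends the
couples containing $2k-1,j_1,\dots,j_r$ to
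$$
\{2k,j_1\},\quad\{j_1',j_2\},\quad\dots,\quad\{j_r',2k-1\},
$$
respectively. Together with those couples, these edges form the loop (\ref{E:loop}). Thus the chosen
indices and words are exactly the tops and words of the loops of positive rank of $\sigma\DD$. In
particular $\sigma\DD$ has type $\mu$ and determines the term. Conversely, for any matching $M$ of
type $\mu$, the tops and words of its loops of positive rank define a proper term with $\sigma\DD=M$.
So the proper terms contribute exactly $K_\mu$.
\end{proof}

The proof of Theorem \ref{T:main} is now complete.

\section{\textbf{An explicit computation and the universal ring.}}\label{S:further}

\subsection{The first steps of the induction.}

\begin{Example}
Let $n\geq4$ and $\mu=(2)$. A term of $m_{(2)}(X)$ is given by an index $k$ and a word $(j_1,j_2)$.
The proper terms contribute $K_{(2)}$. The terms with $j_2=j_1'$ produce the loop with top $k$ and
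word $(j_1)$, so they contribute $K_{(1)}$. The $n(n-1)$ terms with $j_2=j_1$ each contribute $\DD$.
Since $m_{(2)}=e_1^2-2e_2$ and $K_{(1)}=H_{n-1}$, we obtain
$$
K_{(2)}=H_{n-1}^2-2H_{n-2}-H_{n-1}-n(n-1)H_n,\qquad K_{(1,1)}=H_{n-2}-K_{(2)} .
$$
This agrees with the product $K_{(1)}^2=n(n-1)K_\emptyset+K_{(1)}+3K_{(2)}+2K_{(1,1)}$ recorded in
\cite{AC}.
\end{Example}

\subsection{Letting $n$ vary.}

We now write $K_\mu(n)$ for $K_\mu\in\mc{H}_n$, and put $K_\mu(n):=0$ if $\wt(\mu)>n$. Let
$\mc{B}\subset\Q[t]$ be the ring of integer valued polynomials. The following polynomiality is known
\cite{AC,CO,Tout,Sri}; we prove it by a support count in the manner of \cite{FH}.

\begin{Lemma}\label{L:polynomial}
For partitions $\lambda,\mu,\nu$ there is $f_{\lambda\mu}^\nu\in\mc{B}$ such that the coefficient of
$K_\nu(n)$ in $K_\lambda(n)K_\mu(n)$ is $f_{\lambda\mu}^\nu(n)$ whenever $n\geq\wt(\nu)$. It is zero
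if $\wt(\nu)>\wt(\lambda)+\wt(\mu)$.
\end{Lemma}

\begin{proof}
Define the type of a pair of matchings $(M,N)$ as we defined the type of $N$, with $M$ in the role of
$\DD$. If $M=w\eps$, then $MK_\mu(n)=wK_\mu(n)$ is the sum of all $N$ for which $(M,N)$ has type $\mu$.
Fix $N$ of type $\nu$ containing $D_k$ for all $k>\wt(\nu)$. The coefficient in question is the number
of $M$ of type $\lambda$ for which $(M,N)$ has type $\mu$. The last assertion follows from
$|\DD\setminus N|\leq|\DD\setminus M|+|M\setminus N|$.

Sort these $M$ by the set $S=\{k>\wt(\nu):D_k\notin M\}$. Deleting couples common to $M$ and $N$
changes no type. So the number of $M$ with a given $S$ is an integer $a_s$ that depends on $s=|S|$ but
not on $S$ or $n$, and $a_s=0$ for $s>\wt(\lambda)$. Take
$f_{\lambda\mu}^\nu=\sum_s a_s\binom{t-\wt(\nu)}{s}$.
\end{proof}

The {\em universal Hecke ring} $\mc{H}$ is the free $\mc{B}$-module on symbols $\KK_\mu$, one for each
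partition, with product $\KK_\lambda\KK_\mu=\sum_\nu f_{\lambda\mu}^\nu\KK_\nu$.

\begin{Corollary}[Aker--Can]
The ring $\mc{H}$ is the polynomial ring over $\mc{B}$ in the algebraically independent elements
$T_r:=\sum_{|\mu|=r}\KK_\mu$, $r\geq1$.
\end{Corollary}

\begin{proof}
The maps $\pi_n:\sum f_\mu\KK_\mu\mapsto\sum f_\mu(n)K_\mu(n)$ respect products, and only $0$ is killed
by all of them. Each $\mc{H}_n$ is commutative by Corollary \ref{C:Matsumoto}. Hence $\mc{H}$ is
associative and commutative, with identity $\KK_\emptyset$.

The ring $\Lambda$ of integral symmetric functions is the polynomial ring in $e_1,e_2,\dots$, and the
$m_\mu$ form a $\Z$-basis of it \cite[I.2]{Mac}. Let $\Phi:\mc{B}\otimes\Lambda\to\mc{H}$ be the
$\mc{B}$-algebra map with $\Phi(e_r)=T_r$. A matching of type $\mu$ has $n-|\mu|$ loops, so
Proposition \ref{P:elementary} gives $\pi_n(T_r)=e_r(X)\eps$, both sides being zero for $r\geq n$. By
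Corollary \ref{C:Matsumoto}, $\pi_n\Phi(m_\mu)=m_\mu(X)\eps$. Applying Proposition \ref{P:monomial}
for all large $n$, we see that $\Phi(m_\mu)-\KK_\mu$ involves only $\KK_\nu$ with $\wt(\nu)<\wt(\mu)$.
Thus $\Phi$ is unitriangular, hence an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
K.~Aker and M.~B. Can.
Generators of the Hecke algebra of $(S_{2n},B_n)$.
{\em Adv. Math.}, 231(5):2465--2483, 2012. arXiv:1009.5373.

\bibitem{BD}
H.~Ben Dali.
Integrality in the Matching-Jack conjecture and the Farahat--Higman algebra.
arXiv:2203.14879.

\bibitem{CO}
M.~B. Can and \c{S}.~\"Ozden.
Corrigendum to ``Generators of the Hecke algebra of $(S_{2n},B_n)$''.
{\em Adv. Math.}, 308:1337--1339, 2017. arXiv:1407.3700.

\bibitem{FH}
H.~K. Farahat and G.~Higman.
The centres of symmetric group rings.
{\em Proc. Roy. Soc. London Ser. A}, 250:212--221, 1959.

\bibitem{Jucys}
A.-A.~A. Jucys.
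Symmetric polynomials and the center of the symmetric group ring.
{\em Rep. Math. Phys.}, 5:107--112, 1974.

\bibitem{Mac}
I.~G. Macdonald.
{\em Symmetric Functions and Hall Polynomials}.
Second edition, Oxford University Press, 1995.

\bibitem{Mat}
S.~Matsumoto.
Jucys--Murphy elements, orthogonal matrix integrals, and Jack measures.
{\em Ramanujan J.}, 26:69--107, 2011. arXiv:1001.2345.

\bibitem{Murphy}
G.~E. Murphy.
The idempotents of the symmetric group and Nakayama's conjecture.
{\em J. Algebra}, 81:258--265, 1983.

\bibitem{Ryba}
C.~Ryba.
Stable centres I: wreath products.
arXiv:2107.03752.

\bibitem{Sri}
M.~K. Srinivasan.
The perfect matching association scheme.
arXiv:1807.00481.

\bibitem{Tout}
O.~Tout.
Structure coefficients of the Hecke algebra of $(S_{2n},B_n)$.
{\em Electron. J. Combin.}, 21(4), Paper 4.35, 2014. arXiv:1212.5375.

\bibitem{ZJ}
P.~Zinn-Justin.
Jucys--Murphy elements and Weingarten matrices.
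{\em Lett. Math. Phys.}, 91:119--127, 2010. arXiv:0907.2719.

\end{thebibliography}

\end{document}
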